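\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Polynomial approximation in spaces of differentiable mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

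\begin{document}

\begin{abstract}
We prove the Weierstrass theorem for $C^k$ mappings on every Banach space with the bounded approximation property: on each compact set, the mapping and its Fr\'echet derivatives up to order $k$ can be approximated in operator norm by those of a continuous polynomial. We also identify the closure of the polynomials in the corresponding H\"older topologies. For general Banach spaces we show that the theorem is false, for mappings when $k\geq1$ and for real-valued functions when $k\geq 2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $X$ and $Y$ be real Banach spaces and let $U\subset X$ be open. We equip the space $C^k(U,Y)$ of $k$ times continuously Fr\'echet differentiable mappings with its usual topology $\tau^k$, given by the seminorms
\[
f\mapsto \max_{0\le j\le k}\ \sup_{x\in K}\|D^jf(x)\|,\qquad K\subset U\text{ compact}.
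\]
Here $D^jf(x)$ is measured in the norm of multilinear mappings. We ask whether the space $\calP(X,Y)$ of continuous polynomials is $\tau^k$-dense in $C^k(U,Y)$. This is classical if $\dim X<\infty$, and it follows from the Stone--Weierstrass theorem if $k=0$.

The study of dense algebras for $\tau^k$ in infinite dimensions goes back to Lesmes \cite{Les74}, who asked for an analogue of Nachbin's theorem \cite{Nac49}. He gave an answer for $k=1$ on Hilbert space. He also observed that for $k\ge2$ the polynomials \emph{of finite type}, those in finitely many linear functionals, are not dense. The difficulty is that the points $x$ range over a compact set, while the directions of differentiation range over the whole unit ball.

Later work mostly changed either the topology or the class of mappings. Bombal and Llavona \cite{BomLla76} and Prolla and Guerreiro \cite{ProGue76} restricted the directions to compact sets too, and obtained density of the finite type polynomials when $X$ has the approximation property. Aron and Prolla \cite{AroPro80} kept the operator norms and approximated mappings whose derivatives have suitable weak continuity properties. Accounts of this theory are given in \cite{Nac79,Lla86}, and recent versions motivated by operator learning in \cite{Feo26,SchTei26}. In a related direction, Moulis \cite{Mou71} approximated $C^{2k-1}$ mappings on $\ell_2$, with $k$ derivatives, by $C^\infty$ mappings, and Wang \cite{Wan26} recently obtained real analytic approximations for $k\le1$ on many spaces. One cannot replace compact sets by balls, by the examples of Nemirovskii and Semenov \cite{NemSem73}. We know of no published answer to the question of $\tau^k$-density of \emph{all} polynomials for $k\ge2$, even on $\ell_2$.

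We show that the answer is positive, for all $k$ and $Y$, when $X$ has the bounded approximation property, and that it is negative in general.

Our argument resembles a method of Mudarra and Oikari \cite{MudOik}, whose splitting of scales we use for the H\"older estimates. They precompose a mapping with a Lipschitz truncation of the identity, after which finite dimensional smoothing becomes available. They control the error by vanishing oscillation at small scales and by uniform closeness at the other scales; see in particular \cite[Section 3.3]{MudOik}. When derivatives are present, the chain rule produces a further error, because a truncation is far from the identity in operator norm. We therefore truncate only a \emph{middle} range of directions, and we average over many such ranges.

This method also handles H\"older norms, so we include them from the start. A \emph{modulus} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ such that
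\begin{equation}\label{eq:mod}
\lim_{t\to0}t/\omega(t)=0,\qquad \sup_{t>0}\omega(2t)/\omega(t)<\infty.
\end{equation}
Examples are $t^\alpha$ with $0<\alpha<1$, and also $\omega\equiv1$. For a mapping $u$ from $A\subset X$ to a normed space, let
\[
\|u\|_{A,\omega}=\sup_{x\in A}\|u(x)\|+\sup_{x\neq y\in A}\frac{\|u(x)-u(y)\|}{\omega(\|x-y\|)}.
\]
We say that $u$ has \emph{vanishing oscillation} on $A$ if the last quotient tends to zero, uniformly on $A$, as $\|x-y\|\to0$. By \eqref{eq:mod}, Lipschitz mappings have this property. We write $J^kf=(f,Df,\dots,D^kf)$.

\begin{dfn}
The space $C^{k,\omega}(U,Y)$ consists of those $f\in C^k(U,Y)$ with $\|J^kf\|_{K,\omega}<\infty$ for every compact $K\subset U$. These seminorms define its topology $\tau^{k,\omega}$. The subspace $\VC^{k,\omega}(U,Y)$ consists of those $f$ for which $J^kf$ has vanishing oscillation on every compact subset of $U$.
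\end{dfn}

For $\omega\equiv1$ both spaces equal $C^k(U,Y)$, and $\tau^{k,\omega}=\tau^k$.

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, where the admissible dependence of $C$ is specified in each section. The bounded operators on $X$ are denoted by $\calL(X)$, and the bounded symmetric $j$-linear mappings by $\calL^j_s(X,Y)$. The jet $J^kf$ takes values in $\bigoplus_{j\le k}\calL_s^j(X,Y)$, with the maximum norm. We let $\calP_k(X,Y)$ be the linear span of the products $qP$, where $q$ is a real polynomial of finite type and $P\in\calP(X,Y)$ has degree at most $k$.

The space $X$ has the \emph{bounded approximation property} (BAP) if there is $\lambda\geq1$ such that the identity can be approximated, uniformly on any compact set, by finite rank operators of norm at most $\lambda$.

\subsection{Main results}
Our first result applies to Hilbert spaces, to $L^p$ and $C(K)$ spaces, and to all spaces with a Schauder basis. It needs neither separability nor any smoothness of $X$.

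\begin{theorem}\label{thm:W}
Let $X$ have the BAP, let $Y$ be a Banach space and let $U\subset X$ be open. Then, for every integer $k\ge0$,
\[
\overline{\calP_k(X,Y)}^{\,\tau^k}=\overline{\calP(X,Y)}^{\,\tau^k}=C^k(U,Y).
\]
Consequently, the polynomials are also dense in $C^\infty(U,Y)$.
\end{theorem}

This is the case $\omega\equiv1$ of the next theorem, which is a higher order counterpart, on compact sets, of the characterizations in \cite{MudOik}. We prove it in Section \ref{sect:BAP}.

\begin{theorem}\label{thm:H}
Let $X,Y,U,k$ be as in Theorem \ref{thm:W} and let $\omega$ be a modulus. Then, in $C^{k,\omega}(U,Y)$,
\[
\overline{\calP_k(X,Y)}^{\,\tau^{k,\omega}}=\overline{\calP(X,Y)}^{\,\tau^{k,\omega}}=\VC^{k,\omega}(U,Y).
\]
\end{theorem}

Polynomials need not have finite rank, so it is not obvious that an approximation property of $X$ is relevant at all. In Section \ref{sect:counter} we show that the hypothesis cannot be omitted. Without it, one may be unable to gain even one derivative.

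\begin{theorem}\label{thm:C}
Let $k\ge1$ be an integer and $p=4k+2$. There are a closed subspace $X$ of $L^p[0,1]$, a separable super-reflexive space $Y$, a compact convex set $K\subset X$, a constant $c>0$ and a mapping $F\in C^k(X,Y)$, with $\frac12$-H\"older continuous $D^kF$, such that the following hold.
\begin{itemize}
\item[(i)] Every $Y$-valued mapping $G$ of class $C^{k+1}$ near $K$ satisfies $\sup_K\|DF-DG\|\ge c$.
\item[(ii)] If $k\ge2$, the function $f(x,y^*)=y^*(F(x))$ belongs to $C^k(X\times Y^*,\R)$, and every real function $g$ of class $C^{k+2}$ near $K\times\{0\}$ satisfies $\sup_{K\times\{0\}}\|D^2f-D^2g\|\ge c$.
\end{itemize}
\end{theorem}

The restriction $k\ge2$ in (ii) is necessary, by the elementary Remark \ref{rem:C1}. Table \ref{table} summarizes the answers.

\begin{table}[h]
\caption{Are the polynomials $\tau^k$-dense in $C^k(U,Y)$?}\label{table}
\begin{tabular}{l|c|c|c}
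 & $k=0$ & $k=1$ & $2\le k<\infty$\\ \hline
$X$ has the BAP, $Y$ arbitrary & yes & yes & yes\\
$X$ arbitrary, $Y=\R$ & yes & yes & not always\\
$X$ and $Y$ arbitrary & yes & not always & not always
\end{tabular}
\end{table}

\subsection{Applications to dense algebras and to fine approximation}
Multiplication is continuous for $\tau^k$, so the closure of an algebra is an algebra. Theorem \ref{thm:W} therefore gives the following criterion for the problem considered by Lesmes.

\begin{corollary}\label{cor:alg}
Let $X$ have the BAP and let $k\ge1$. A subalgebra of $C^k(U,\R)$ is $\tau^k$-dense if and only if its closure contains the continuous polynomials of degree at most $k$.
\end{corollary}

This criterion cannot be replaced by Nachbin's pointwise conditions, even for $k=1$ on Hilbert space; see Example \ref{ex:Nachbin}.

Azagra, Fry and Keener \cite{AFK12} asked whether Whitney's $C^k$-fine real analytic approximation theorem holds on spaces with a separating polynomial. For $C^1$ mappings, Wang \cite[Theorems 1.3 and 1.5]{Wan26} proved it under hypotheses that involve an unconditional finite dimensional decomposition on the side of either the domain or the target. The space $X$ in Theorem \ref{thm:C} has the separating polynomial $\|x\|^p$. Part (i) thus shows that, for $C^1$ mappings, a separating polynomial alone does not suffice. Part (ii) does not decide the real-valued version of their question, since we do not obtain a separating polynomial on $X\times Y^*$.

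\section{Approximation under the bounded approximation property}\label{sect:BAP}

In this section we prove Theorem \ref{thm:H}, and with it Theorem \ref{thm:W}. Implicit constants depend only on $k$, $\omega$ and the BAP constant $\lambda$. The first remark and lemma adapt the splitting of scales in \cite[Lemmas 2.3 and 3.2]{MudOik}.

\begin{remark}\label{rem:scales}
Suppose that $\|u(x)-u(y)\|\le\eps\,\omega(\|x-y\|)$ for all $x,y\in A$ with $0<\|x-y\|\le r$, and that $\sup_A\|u\|\le\eps\min\{1,\omega(r)\}$. For $\|x-y\|>r$ we then have $\|u(x)-u(y)\|\le2\eps\,\omega(\|x-y\|)$. Hence $\|u\|_{A,\omega}\le3\eps$.
\end{remark}

\begin{lemma}\label{lem:comp}
Let $f\in\VC^{k,\omega}(U,Y)$, let $K\subset U$ be compact, and let $L\ge1$ and $\eps>0$. There is $\delta>0$ with the following property. If $A\subset X$, and $\sigma:A\to K$ and $\tau:A\to X$ are $L$-Lipschitz with $\sup_A\|\sigma-\tau\|\le\delta$, then $\tau(A)\subset U$ and
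\[
\|(J^kf)\circ\tau-(J^kf)\circ\sigma\|_{A,\omega}\le\eps.
\]
\end{lemma}

\begin{proof}
Put $u=J^kf$ and choose $C$ with $\omega(Lt)\le C\omega(t)$ for all $t$. There is $r>0$, with $2r<\dist(K,X\setminus U)$, such that
\[
\|u(x)-u(y)\|\le\frac{\eps}{6C}\,\omega(\|x-y\|)\quad\text{whenever}\quad \dist(x,K)\le r,\ \ 0<\|x-y\|\le r.
\]
Otherwise we could pick violating pairs $x_n,y_n$ for a sequence $r_n\to0$, and $u$ would not have vanishing oscillation on the compact set $K\cup\{x_n,y_n:n\in\N\}$.

Let $\delta\le r$ and $v=u\circ\tau-u\circ\sigma$. Then $\|v(a)-v(a')\|\le\frac\eps3\,\omega(\|a-a'\|)$ for $0<\|a-a'\|\le r/L$. Since $u$ is continuous and $K$ is compact, we also have $\sup_A\|v\|\le\frac\eps3\min\{1,\omega(r/L)\}$ once $\delta$ is small, independently of $A,\sigma,\tau$. Remark \ref{rem:scales} concludes the proof.
\end{proof}

Next we approximate the full jet along a finite dimensional set. We use a Taylor expansion in the transversal directions, a device that also appears in \cite{Mou71}.

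\begin{lemma}\label{lem:fd}
Let $f\in\VC^{k,\omega}(U,Y)$, let $E\subset X$ be a finite dimensional subspace and let $C\subset E\cap U$ be compact. For every $\eps>0$ there is $P\in\calP_k(X,Y)$ with $\|J^kP-J^kf\|_{C,\omega}\le\eps$.
\end{lemma}

\begin{proof}
Suppose first that $X=E$. After multiplying by a smooth cutoff equal to $1$ near $C$, we may assume that $f$ has compact support and that $J^kf$ has vanishing oscillation on $E$. Let $f_s$ be the convolution of $f$ with the Gaussian kernel of variance $s$. Then $J^kf_s\to J^kf$ uniformly as $s\to0$, and $J^kf_s$ satisfies the same oscillation bounds as $J^kf$. By Remark \ref{rem:scales}, $\|J^kf_s-J^kf\|_{E,\omega}\to0$. Each $f_s$ is entire, so its Taylor polynomials converge to it with $k+1$ derivatives, uniformly on a ball containing $C$. As $t/\omega(t)$ is bounded on bounded intervals, this proves the lemma when $X=E$, for every order and every target space.

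In general, let $\pi$ be a bounded projection of $X$ onto $E$ and let $Q=I-\pi$. For $0\le b\le k$, the restriction $a_b$ of $D^bf$ to $E\cap U$ belongs to $\VC^{k-b,\omega}(E\cap U,\calL_s^b(X,Y))$. By the first part, there are polynomials $q_b:E\to\calL^b_s(X,Y)$ with $\|J^{k-b}(q_b-a_b)\|_{C,\omega}$ as small as we wish. Define
\[
P(x)=\sum_{b=0}^k\frac1{b!}\,q_b(\pi x)(Qx,\dots,Qx).
\]
Expanding $q_b$ in monomials shows that $P\in\calP_k(X,Y)$. For $y\in C$ we have $Qy=0$. Hence, for $j\le k$ and $h\in X$,
\[
D^jP(y)h^j=\sum_{b=0}^j\binom jb\big[D^{j-b}q_b(y)(\pi h)^{j-b}\big](Qh)^b,
\]
where powers indicate repeated arguments. By the binomial formula, the same identity holds with $f,a_b$ in place of $P,q_b$. By polarization, $J^k(P-f)(y)$ is therefore the image of $(J^{k-b}(q_b-a_b)(y))_{b\le k}$ under a bounded linear map that does not depend on $y$. The lemma follows.
\end{proof}

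Lemma \ref{lem:fd} says nothing about the size of the neighbourhood of $C$ on which $P$ remains accurate. The following operators will move a given compact set into that neighbourhood, however thin it is.

\begin{dfn}
Let $(T_n)_{n\ge1}$ be a bounded sequence in $\calL(X)$. A \emph{gap operator} for $(T_n)$ is an operator of the form
\begin{equation}\label{eq:gap}
R=I+S-S',\qquad S\in\conv\{T_i:i\le n\},\quad S'\in\conv\{T_i:i>n\},\quad n\in\N.
\end{equation}
\end{dfn}

For instance, if the $T_n$ are the partial sum projections of a basis and $n<n'$, then $I+T_n-T_{n'}$ deletes the coordinates $n+1,\dots,n'$. The next lemma says that, on average, a polynomial does not notice the gap. Its proof is related to the averaging argument of Davie and Gamelin \cite{DavGam89}.

\begin{lemma}\label{lem:gap}
Let $(T_n)$ be bounded in $\calL(X)$, let $Z$ be a normed space and let $\Phi:\calL(X)\to Z$ be a continuous polynomial. Then $\Phi(I)$ lies in the closed convex hull of $\{\Phi(R):R\text{ is a gap operator}\}$.
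\end{lemma}

\begin{proof}
Otherwise, the Hahn--Banach theorem gives $z^*\in Z^*$ with $z^*(\Phi(R)-\Phi(I))\ge1$ for every gap operator $R$. Write
\[
z^*\big(\Phi(I+V)-\Phi(I)\big)=\sum_{j=1}^dM_j(V,\dots,V),
\]
with bounded symmetric $j$-linear forms $M_j$. The numbers $M_j(T_{n_1},\dots,T_{n_j})$ are bounded in absolute value by some $A$.

Let $\eta>0$. By Ramsey's theorem and the symmetry of $M_j$, there are an infinite set $\mathcal N\subset\N$ and numbers $c_j\in[-A,A]$ such that
\[
|M_j(T_{n_1},\dots,T_{n_j})-c_j|\le\eta\quad\text{for all $j\le d$ and all distinct }n_1,\dots,n_j\in\mathcal N.
\]
Take $n_1<\dots<n_{2N}$ in $\mathcal N$. Let $s_i=1/N$ for $i\le N$ and $s_i=-1/N$ for $i>N$, and put $V=\sum_is_iT_{n_i}$. Then $I+V$ is a gap operator. Since $\sum_is_i=0$,
\[
M_j(V,\dots,V)=\sum_{i_1,\dots,i_j}s_{i_1}\cdots s_{i_j}\big(M_j(T_{n_{i_1}},\dots,T_{n_{i_j}})-c_j\big).
\]
The coefficients all have the same absolute value, and these absolute values sum to $2^j$. The proportion of tuples with a repeated index is at most $j^2/(2N)$. Thus $|M_j(V,\dots,V)|\le2^j(\eta+Aj^2/N)$. For small $\eta$ and large $N$, this contradicts the choice of $z^*$.
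\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Jets of polynomials are Lipschitz on compact sets, and vanishing oscillation on $K$ is preserved by limits in $\|\cdot\|_{K,\omega}$. So the closure of $\calP(X,Y)$ is contained in $\VC^{k,\omega}(U,Y)$.

Conversely, fix $f\in\VC^{k,\omega}(U,Y)$, a compact set $K\subset U$ and $\eps>0$. Put $L=1+2\lambda$, and let $\delta_0$ be given by Lemma \ref{lem:comp} for $f,K,L,\eps$. For $n=1,2,\dots$ we make the following choices, in this order.
\begin{enumerate}
\item We take a finite rank operator $T_n$ with $\|T_n\|\le\lambda$ and $\sup_{x\in K}\|T_nx-x\|\le\min\{\delta_0,\dots,\delta_{n-1}\}$.
\item The set $C_n=\{Sx:x\in K,\ S\in\conv\{T_1,\dots,T_n\}\}$ is compact and finite dimensional, and it lies in $U$ by the choice of $\delta_0$. By Lemma \ref{lem:fd}, we take $P_n\in\calP_k(X,Y)$ with $\|J^kP_n-J^kf\|_{C_n,\omega}\le\eps$.
\item We let $\delta_n$ be given by Lemma \ref{lem:comp} for $P_n,C_n,L,\eps$.
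\end{enumerate}

Let $R=I+S-S'$ and $n$ be as in \eqref{eq:gap}. Then $\|R\|,\|S\|\le L$ and $S(K)\subset C_n$. For $x\in K$ we have
\[
\|Sx-x\|\le\delta_0,\qquad\|Rx-Sx\|=\|x-S'x\|\le\delta_n.
\]
Therefore
\begin{equation}\label{eq:three}
\begin{split}
\|(J^kP_n)\circ R-J^kf\|_{K,\omega}
&\le\|(J^kP_n)\circ R-(J^kP_n)\circ S\|_{K,\omega}+\|(J^kP_n-J^kf)\circ S\|_{K,\omega}\\
&\qquad+\|(J^kf)\circ S-J^kf\|_{K,\omega}\lesssim\eps.
\end{split}
\end{equation}
The first and last terms are controlled by the choices of $\delta_n$ and $\delta_0$. The middle term is controlled by the choice of $P_n$ and the doubling condition in \eqref{eq:mod}.

Any $R\in\calL(X)$ acts on jets by $R^\#(B_j)_{j\le k}=(B_j(R\,\cdot,\dots,R\,\cdot))_{j\le k}$. For a gap operator, $\|R^\#\|\le L^k$. The chain rule reads $J^k(P_n\circ R)=R^\#((J^kP_n)\circ R)$, so \eqref{eq:three} gives
\begin{equation}\label{eq:twisted}
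\|J^k(P_n\circ R)-R^\#J^kf\|_{K,\omega}\lesssim\eps.
\end{equation}

Now $\Phi(R)=R^\#J^kf|_K$ is a continuous polynomial from $\calL(X)$ to the space of jet-valued mappings on $K$ normed by $\|\cdot\|_{K,\omega}$. By Lemma \ref{lem:gap}, there are finitely many gap operators $R_l$, with indices $n_l$ as in \eqref{eq:gap}, and convex weights $\theta_l$ such that
\[
\Big\|\sum_l\theta_lR_l^\#J^kf-J^kf\Big\|_{K,\omega}\le\eps.
\]
The polynomial $P=\sum_l\theta_l\,P_{n_l}\circ R_l$ belongs to $\calP_k(X,Y)$, and \eqref{eq:twisted} yields $\|J^kP-J^kf\|_{K,\omega}\lesssim\eps$.
\end{proof}

\section{Failure of approximation in subspaces of $L^p$}\label{sect:counter}

In this section we prove Theorem \ref{thm:C}. Throughout, $m=k+1$ and $p=4k+2$, and implicit constants depend only on $k$. The exponent $p$ is chosen so that
\begin{equation}\label{eq:exp}
p\ge6\text{ is even},\qquad\frac{k+1/2}{p}=\frac14<\frac mp.
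\end{equation}

We use the method of traces of Enflo \cite{Enf73}, and a version of Davie's space \cite{Dav73} that branches along a binary tree. The new point is to take traces of derivatives of order $m$. Integration by parts lets us control these traces by the first derivative alone. They equal $1$ for a certain superposition operator $F$, while the branching makes them tend to $0$ for every $C^m$ mapping.

\subsection{The spaces and the mapping}
For $n\ge0$ let $\Gamma_n$ be a copy of the group $\{-1,1\}^{2n+6}$, and let $\Gamma$ be the disjoint union of the $\Gamma_n$. Functions on $\Gamma_n$ are extended by zero to $\Gamma$. Put $\kappa_n=(n+1)^{1/2}2^{-n/2}$.

\begin{lemma}\label{lem:char}
For each $n\ge0$ there are functions $a_{n,j}$, $1\le j\le2^n$, and $b^0_{n,j},b^1_{n,j}$, $1\le j\le2^{n+1}$, from $\Gamma_n$ to $\{-1,1\}$, all mutually orthogonal, such that for $e\in\{0,1\}$
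\begin{align}
\Big|2^{-n}\sum_ja_{n,j}(\gamma)a_{n,j}(\gamma')\Big|+\Big|2^{-n-1}\sum_jb^e_{n,j}(\gamma)b^e_{n,j}(\gamma')\Big|&\lesssim\kappa_n,&&\gamma\ne\gamma'\in\Gamma_n,\label{eq:inc1}\\
\Big|2^{-n-1}\sum_jb^e_{n,j}(\gamma)a_{n+1,j}(\gamma')\Big|&\lesssim\kappa_n,&&\gamma\in\Gamma_n,\ \gamma'\in\Gamma_{n+1}.\label{eq:inc2}
\end{align}
\end{lemma}

\begin{proof}
For each $n$, choose the $5\cdot2^n$ functions as independent uniformly distributed characters of $\Gamma_n$. Since $|\Gamma_n|=64\cdot4^n$, they are distinct, hence orthogonal, with probability at least $3/4$. For fixed $\gamma\ne\gamma'$, the sums in \eqref{eq:inc1} are sums of independent random signs. By Hoeffding's inequality and a union bound, \eqref{eq:inc1} holds with an absolute constant with probability at least $3/4$. Fix a choice with both properties.

Next multiply each $a_{n+1,j}$ by an independent random sign. This affects neither orthogonality nor \eqref{eq:inc1}. The same argument shows that \eqref{eq:inc2} holds for some choice of the signs.
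\end{proof}

For $v\in\ell_p(\Gamma)$ and $a:\Gamma_n\to\R$, we write
\[
\langle v,a\rangle=\frac1{|\Gamma_n|}\sum_{\gamma\in\Gamma_n}v(\gamma)a(\gamma),\qquad|a|_*=|\Gamma_n|^{-1/p}\Big(\frac1{|\Gamma_n|}\sum_{\gamma\in\Gamma_n}a(\gamma)^2\Big)^{1/2}.
\]
By H\"older's inequality, $|\langle v,a\rangle|\le\|v\|_p|a|_*$. We use the same notation and inequality on products of the sets $\Gamma_n$. Note that $|\cdot|_*$ is multiplicative on tensor products.

Let $\Omega=\{0,1\}^{\N}$ carry the uniform probability measure. For a finite binary word $\nu$ of length $|\nu|$, let $[\nu]$ be the set of those $\xi=(\xi_1,\xi_2,\dots)\in\Omega$ that begin with $\nu$. We write $\xi|n=(\xi_1,\dots,\xi_n)$. For $|\nu|=n$ and $1\le j\le2^n$, define $u_{\nu,j}\in L^p(\Omega;\ell_p(\Gamma))$ by
\[
u_{\nu,j}(\xi)=1_{[\nu]}(\xi)\big(a_{n,j}+b^{\nu_n}_{n-1,j}\big).
\]
Here and below, terms with the index $n-1$ are omitted when $n=0$. Observe that
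\begin{equation}\label{eq:unorm}
\|u_{\nu,j}\|\le 2^{-n/p}(2|\Gamma_n|)^{1/p}.
\end{equation}
Let $X_0$ be the closed linear span of the $u_{\nu,j}$, and let $X$ be the $\ell_p$-sum of $m$ copies of $X_0$. Then $X$ is isometric to a subspace of $L^p[0,1]$.

For $\xi\in\Omega$, let $V_\xi$ be the closed subspace of those $v\in\ell_p(\Gamma)$ that satisfy
\begin{equation}\label{eq:rel}
\langle v,b^e_{n,j}\rangle=1_{\{\xi_{n+1}=e\}}\,\langle v,a_{n+1,j}\rangle\qquad\text{for all }n,j,e.
\end{equation}
By orthogonality, $u_{\nu,j}(\xi)\in V_\xi$. Hence every $x\in X_0$ satisfies $x(\xi)\in V_\xi$ almost everywhere.

Let $Y$ consist of those $y\in L^4(\Omega;\ell_p(\Gamma^m))$ with the following property: for almost every $\xi$, the function $y(\xi)$ belongs to $V_\xi$ in each of its $m$ variables when the other variables are fixed. This is a closed subspace, so $Y$ is separable and super-reflexive.

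Since $p$ is even, $\|v\|_p^p$ is a polynomial. Take $\theta\in C_c^\infty(\R)$ with $\theta=1$ on $[0,3^pm]$, and put
\[
F_0(v_1,\dots,v_m)=\theta\Big(\sum_i\|v_i\|_p^p\Big)\,v_1\otimes\dots\otimes v_m\in\ell_p(\Gamma^m),\qquad F(x)(\xi)=F_0(x(\xi)).
\]
Then $F$ maps $X$ into $Y$. Its regularity follows from the standard estimates for superposition operators.

\begin{lemma}\label{lem:F}
We have $F\in C^k(X,Y)$, and $D^kF$ is $\frac12$-H\"older continuous.
\end{lemma}

\begin{proof}
The mapping $F_0$ and all its derivatives are bounded, and hence $\frac12$-H\"older continuous. For $j\le k$ let
\[
A_j(x)(h_1,\dots,h_j)(\xi)=D^jF_0(x(\xi))(h_1(\xi),\dots,h_j(\xi)).
\]
As $(j+\frac12)/p\le\frac14$, H\"older's inequality shows that $A_j(x)$ is a bounded $j$-linear mapping into $L^4(\Omega;\ell_p(\Gamma^m))$, and that $\|A_j(x)-A_j(x')\|\lesssim\|x-x'\|^{1/2}$. For $j<k$, the same inequality and the pointwise Taylor estimate give
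\[
\|A_j(x+h)-A_j(x)-A_{j+1}(x)(h,\cdot)\|\lesssim\|h\|^{3/2}.
\]
Thus $A_j=D^jF$. The derivatives take values in $Y$, because $Y$ is closed.
\end{proof}

\subsection{The compact set}
Put $w_n=(n+1)^{-2}$. For $t\in\R^{2^n}$ let
\[
N_n(t)=\Big\|\sum_jt_ja_{n,j}\Big\|_p+\sum_{e=0}^1\Big\|\sum_jt_jb^e_{n-1,j}\Big\|_p,\qquad Q_n=\{t:N_n(t)\le w_n\}.
\]
Let $K$ be the set of all points $x=(x_1,\dots,x_m)$ of the form
\begin{equation}\label{eq:K}
x_i=\sum_{n\ge0}\sum_{|\nu|=n}\sum_{j\le2^n}t^i_{\nu,j}\,u_{\nu,j},\qquad t^i_\nu=(t^i_{\nu,j})_j\in Q_{|\nu|}.
\end{equation}
At every $\xi$, the $n$th term has norm at most $w_n$ in $\ell_p(\Gamma)$. So the series converges uniformly in the parameters, $K$ is compact and convex, and $\|x_i(\xi)\|_p\le2$. In particular,
\begin{equation}\label{eq:FonK}
F(x)(\xi)=x_1(\xi)\otimes\dots\otimes x_m(\xi)
\end{equation}
on $K$. This identity persists under small changes of finitely many of the parameters.

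\begin{lemma}\label{lem:rho}
There are Lipschitz probability densities $\rho_n$ on $\R^{2^n}$, supported in $Q_n$, such that the functions
\[
\psi_n(t)=-2^{-n}\sum_j\frac{\partial_j\rho_n(t)}{\rho_n(t)}\,a_{n,j},
\]
defined almost everywhere on $\{\rho_n>0\}$, satisfy $\int|\psi_n(t)|_*^2\,\rho_n(t)\ud t\lesssim w_n^{-2}$.
\end{lemma}

\begin{proof}
Put $\Lambda=2^{n/2}|\Gamma_n|^{1/p}$. The Cauchy--Schwarz inequality gives $N_n(t)\le3\Lambda|t|$, where $|t|$ is the Euclidean norm. If $z$ is a standard Gaussian vector, every signed sum of its coordinates has variance $2^n$, so $\E N_n(z)\le C_p\Lambda$.

Let $\phi$ be the density of $\sigma z$, where $\sigma=w_n/(4C_p\Lambda)$, and let $\chi=\min\{1,\max\{0,2-2N_n/w_n\}\}$. By Markov's inequality, $\int\chi^2\phi\ge1/2$. Set $\rho_n=\chi^2\phi/\int\chi^2\phi$. Then $\nabla\rho_n/\rho_n=2\nabla\chi/\chi-t/\sigma^2$ where $\rho_n>0$, and hence
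\[
\int_{\{\rho_n>0\}}\frac{|\nabla\rho_n|^2}{\rho_n}\lesssim\frac{\Lambda^2}{w_n^2}+\frac{2^n}{\sigma^2}\lesssim\frac{4^n|\Gamma_n|^{2/p}}{w_n^2}.
\]
By orthogonality, $|\psi_n|_*=|\Gamma_n|^{-1/p}2^{-n}|\nabla\rho_n|/\rho_n$, and the claim follows.
\end{proof}

From now on, $x$ is the random point \eqref{eq:K} in which the vectors $t^i_\nu$ are independent, with densities $\rho_{|\nu|}$. We denote expectation with respect to $x$ by $\E$.

\subsection{The traces}
Let $H$ be a linear combination of $F$ and of a $Y$-valued mapping of class $C^m$ near $K$. By \eqref{eq:FonK}, $H(x)$ is a $C^m$ function of any finite set of the parameters in \eqref{eq:K}. Each of its partial derivatives of order at most $m$ is bounded and continuous in all the parameters. Write $\partial^i_{\nu,j}=\partial/\partial t^i_{\nu,j}$. For $\bn=(n_1,\dots,n_m)$, define
\[
\beta_{\bn}(H)=2^{-(n_1+\dots+n_m)}\sum\E\int_{[\nu^1]\cap\dots\cap[\nu^m]}\Big\langle\big(\partial^1_{\nu^1,j_1}\cdots\partial^m_{\nu^m,j_m}H(x)\big)(\xi),\,a_{n_1,j_1}\otimes\dots\otimes a_{n_m,j_m}\Big\rangle\ud\xi,
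\]
where the sum runs over all words $\nu^i$ of length $n_i$ and all $j_i\le2^{n_i}$. We abbreviate $\beta_n=\beta_{(n,\dots,n)}$.

\begin{lemma}\label{lem:values}
We have $\beta_n(F)=1$ for all $n$. If $G$ is $Y$-valued and of class $C^m$ near $K$, then $\beta_n(G)\to0$.
\end{lemma}

\begin{proof}
Only the terms with $\nu^1=\dots=\nu^m=\nu$ contribute to $\beta_n$. By \eqref{eq:FonK}, the corresponding derivative of $F$ is $u_{\nu,j_1}(\xi)\otimes\dots\otimes u_{\nu,j_m}(\xi)$. So the integrand equals $1$ on $[\nu]$, and $\beta_n(F)=1$.

Let $M=\sup_K\|D^mG\|$, which is finite by compactness. There are $2^n$ words $\nu$, and $\int_{[\nu]}\|y(\xi)\|_p\ud\xi\le2^{-3n/4}\|y\|_Y$ for $y\in Y$. Since $|a_{n,j}|_*=|\Gamma_n|^{-1/p}$, we obtain from \eqref{eq:unorm} that
\[
|\beta_n(G)|\le2^n\,2^{-3n/4}\,M\big(2^{-n/p}(2|\Gamma_n|)^{1/p}\big)^m|\Gamma_n|^{-m/p}\lesssim M\,2^{n(1/4-m/p)}.
\]
This tends to zero by \eqref{eq:exp}.
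\end{proof}

The following estimate is the core of the construction.

\begin{lemma}\label{lem:trace}
For $H$ as above, $\sup_n|\beta_n(H)|\lesssim\sup_K\|DH\|$.
\end{lemma}

\begin{proof}
Put $\eps=\sup_K\|DH\|$. Fix $\bn=(n,n_2,\dots,n_m)$ and let $\bn'=(n+1,n_2,\dots,n_m)$. We compare $\beta_{\bn}(H)$ with $\beta_{\bn'}(H)$.

Let $T_x:X_0\to Y$ be the restriction of $DH(x)$ to the first summand of $X$, so that $\|T_x\|\le\eps$. Integrating by parts in $t^i_{\nu^i,j_i}$ for $i=2,\dots,m$ gives
\begin{equation}\label{eq:parts}
\beta_{\bn}(H)=\E\sum_{|\nu|=n}2^{-n}\sum_j\int_{[\nu]}\big\langle(T_xu_{\nu,j})(\xi),\,a_{n,j}\otimes\Psi(x,\xi)\big\rangle\ud\xi,
\end{equation}
where $\Psi(x,\xi)=\bigotimes_{i=2}^m\psi_{n_i}(t^i_{\xi|n_i})$. The analogous formula for $\bn'$ holds with the same $\Psi$. By independence and Lemma \ref{lem:rho},
\begin{equation}\label{eq:Psi}
\Big(\E\int_\Omega|\Psi(x,\xi)|_*^2\ud\xi\Big)^{1/2}\lesssim\prod_{i=2}^m(n_i+1)^2.
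\end{equation}

For $|\nu|=n$ and $\gamma\in\Gamma_n$, consider the vector
\[
\varphi_{\nu,\gamma}=2^{-n}\sum_{j\le2^n}a_{n,j}(\gamma)\,u_{\nu,j}-2^{-n-1}\sum_{e=0}^1\sum_{j\le2^{n+1}}b^e_{n,j}(\gamma)\,u_{\nu e,j}\in X_0.
\]
It vanishes outside $[\nu]$. For $\xi\in[\nu e]$, the function $\varphi_{\nu,\gamma}(\xi)$ is supported on $\Gamma_{n-1}\cup\Gamma_n\cup\Gamma_{n+1}$. Its value at $\gamma$ is $1-1=0$. Its other values on $\Gamma_n$ are $O(\kappa_n)$ by \eqref{eq:inc1}, and its values on $\Gamma_{n\pm1}$ are $O(\kappa_n)$ by \eqref{eq:inc2}. The sets $[\nu]$ are disjoint and $p\ge6$. Hence, for all signs $s_\nu$,
\begin{equation}\label{eq:small}
\Big\|\sum_{|\nu|=n}s_\nu\varphi_{\nu,\gamma}\Big\|\lesssim4^{n/p}\kappa_n\le(n+1)^{1/2}2^{-n/6}.
\end{equation}

Let $\E_\gamma$ denote the average over $\gamma\in\Gamma_n$. Since $T_x$ takes values in $Y$, we may apply \eqref{eq:rel} in the first variable. For almost every $\xi$ this gives
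\begin{align*}
&\E_\gamma\big\langle(T_x\varphi_{\nu,\gamma})(\xi)(\gamma,\cdot),\Psi\big\rangle\\
&\quad=2^{-n}\sum_j\big\langle(T_xu_{\nu,j})(\xi),a_{n,j}\otimes\Psi\big\rangle-2^{-n-1}\sum_{e,j}\big\langle(T_xu_{\nu e,j})(\xi),b^e_{n,j}\otimes\Psi\big\rangle\\
&\quad=2^{-n}\sum_j\big\langle(T_xu_{\nu,j})(\xi),a_{n,j}\otimes\Psi\big\rangle-2^{-n-1}\sum_{e,j}1_{\{\xi_{n+1}=e\}}\big\langle(T_xu_{\nu e,j})(\xi),a_{n+1,j}\otimes\Psi\big\rangle.
\end{align*}
We integrate over $[\nu]$, sum over $\nu$ and compare with \eqref{eq:parts}. With independent random signs $s_\nu$, we find
\begin{align*}
\beta_{\bn}(H)-\beta_{\bn'}(H)&=\E\,\E_\gamma\sum_{|\nu|=n}\int_{[\nu]}\big\langle(T_x\varphi_{\nu,\gamma})(\xi)(\gamma,\cdot),\Psi(x,\xi)\big\rangle\ud\xi\\
&=\E\,\E_\gamma\,\E_s\int_\Omega s_{\xi|n}\Big\langle\Big(T_x\sum_{|\nu|=n}s_\nu\varphi_{\nu,\gamma}\Big)(\xi)(\gamma,\cdot),\Psi(x,\xi)\Big\rangle\ud\xi.
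\end{align*}
The Cauchy--Schwarz inequality, \eqref{eq:Psi} and \eqref{eq:small} now imply
\begin{equation}\label{eq:step}
|\beta_{\bn}(H)-\beta_{\bn'}(H)|\lesssim\eps\,(n+1)^{1/2}2^{-n/6}\prod_{i=2}^m(n_i+1)^2.
\end{equation}

The same argument applies when any other index is raised by one. We pass from $(n,\dots,n)$ to $(n+1,\dots,n+1)$ in $m$ such steps, and \eqref{eq:step} gives
\[
|\beta_n(H)-\beta_{n+1}(H)|\lesssim\eps\,(n+2)^{2k+1/2}\,2^{-n/6}.
\]
The right-hand side is summable in $n$. Finally, $|\beta_0(H)|\lesssim\eps$ by \eqref{eq:parts} and \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The regularity of $F$ is Lemma \ref{lem:F}.

(i) Let $G$ be of class $C^{k+1}=C^m$ near $K$. By Lemmas \ref{lem:values} and \ref{lem:trace},
\[
1=\lim_n\beta_n(F-G)\lesssim\sup_K\|DF-DG\|.
\]

(ii) The function $f$ is of class $C^k$ because $F$ is. Given $g$, let $G(x)\in Y^{**}=Y$ be its partial derivative with respect to $y^*$ at $(x,0)$. Then $G$ is of class $C^{k+1}$ near $K$. The same partial derivative of $f$ is $F(x)$. Hence $\|DF(x)-DG(x)\|\le\|D^2f(x,0)-D^2g(x,0)\|$, and (i) applies.
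\end{proof}

\appendix
\section{Comparison with finite type polynomials and with Nachbin's conditions}

We first justify the remaining entry of Table \ref{table}. The argument is a standard combination of infimal convolution and gluing.

\begin{remark}\label{rem:C1}
For every Banach space $X$, the finite type polynomials are $\tau^1$-dense in $C^1(U,\R)$.

Indeed, fix $f$, a compact set $K\subset U$ and $\eps>0$. Call a function \emph{cylindrical} if it is a $C^\infty$ function of finitely many elements of $X^*$. Cover $K$ by open balls $B_1,\dots,B_n\subset U$ such that $r_i=f-\ell_i$ is $\eps$-Lipschitz on $B_i$ for some $\ell_i\in X^*$. The weak and norm topologies agree on $K$. So there are cylindrical $\varphi_i\ge0$ with $\sum_i\varphi_i=1$ near $K$ and $K\cap\operatorname{supp}\varphi_i\subset B_i$. We may assume that each $B_i$ meets $K$.

Given $\eta>0$, choose a linear contraction $L:X\to\ell_\infty^N$ with $\|Lx-Ly\|\ge\|x-y\|-\eta$ for $x,y\in K$. The function
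\[
v\mapsto\inf\{r_i(y)+\eps\|v-Ly\|:y\in K\cap B_i\}
\]
is $\eps$-Lipschitz on $\ell_\infty^N$. Mollifying it, we obtain a smooth $\eps$-Lipschitz function $u_i$ with $|u_i\circ L-r_i|\le2\eps\eta$ on $K\cap B_i$. The cylindrical function $g=\sum_i\varphi_i(\ell_i+u_i\circ L)$ then satisfies, on $K$,
\[
|g-f|\le2\eps\eta,\qquad\|Dg-Df\|\le2\eps+2\eps\eta\sum_i\|D\varphi_i\|.
\]
It remains to take $\eta$ small and to apply the finite dimensional Weierstrass theorem to $g$.
\end{remark}

For $k\geq2$, the factors of degree $k$ in Theorem \ref{thm:W} are needed. The case $k=2$ of the next example is the observation of Lesmes \cite{Les74}.

\begin{example}
Let $k\ge2$, let $(e_n)$ be the standard basis of $\ell_2$ and let $f(x)=\sum_nx_n^k$. If $P\in\calP_{k-1}(\ell_2,\R)$, the $k$-homogeneous part of $P$ is a finite sum of products, each with a linear functional as a factor. Hence $D^kP(0)(e_n,\dots,e_n)\to0$, whereas $D^kf(0)(e_n,\dots,e_n)=k!$. So $\calP_{k-1}(\ell_2,\R)$ is not $\tau^k$-dense.
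\end{example}

Nachbin's theorem \cite{Nac49} says that, for $k\geq 1$, a subalgebra of $C^k(\R^n,\R)$ is dense if it separates points, vanishes at no point, and annihilates no non-zero tangent vector. Its infinite dimensional versions also assume stability under composition with finite rank operators; see \cite{Nac79,Lla86}. Our last example shows that this assumption cannot simply be dropped, even if only one directional derivative is to be approximated.

\begin{example}\label{ex:Nachbin}
Regard $X=\R\oplus\ell_2(\mathbb C)$ as a real Hilbert space, with points $(s,z)$. Consider the continuous closed curve $\gamma(t)=(0,(e^{int}/n)_{n\ge1})$. Let $\mathcal A$ consist of the real polynomials $g$ such that
\begin{equation}\label{eq:A}
g(\gamma(t))-g(\gamma(0))=\int_0^t\partial_sg(\gamma(r))\ud r\qquad\text{for all }t.
\end{equation}
By the product rule, $\mathcal A$ is an algebra. It is not dense, since \eqref{eq:A} is preserved under uniform convergence of $g$ and $\partial_sg$ on the curve, and fails for $g(s,z)=s$.

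On the other hand, $\mathcal A$ contains
\[
1,\qquad s^2,\qquad s^3,\qquad s(|z_n|^2-n^{-2}),
\]
and the real and imaginary parts of $g_n=(1+ins)z_n$. So it vanishes nowhere and separates points.

Suppose that $Dg(s,z)(\sigma,h)=0$ for all $g\in\mathcal A$. If $\sigma\ne0$, the functions $s^2$, $s(|z_n|^2-n^{-2})$ and $g_n$ give in turn $s=0$, $|z_n|=1/n$ and $|h_n|=|\sigma|$ for all $n$. This contradicts $h\in\ell_2$. Thus $\sigma=0$, and then the functions $g_n$ give $h=0$. Hence $\mathcal A$ satisfies all three of Nachbin's conditions.
\end{example}

\begin{thebibliography}{99}

\bibitem{AroPro80} R.~M. Aron and J.~B. Prolla, \emph{Polynomial approximation of differentiable functions on Banach spaces}, J. Reine Angew. Math. \textbf{313} (1980), 195--216.

\bibitem{AFK12} D. Azagra, R. Fry and L. Keener, \emph{Real analytic approximation of Lipschitz functions on Hilbert space and other Banach spaces}, J. Funct. Anal. \textbf{262} (2012), 124--166.

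\bibitem{BomLla76} F. Bombal and J.~G. Llavona, \emph{La propiedad de aproximaci\'on en espacios de funciones diferenciables}, Rev. Real Acad. Cienc. Exact. F\'is. Natur. Madrid \textbf{70} (1976), 727--741.

\bibitem{Dav73} A.~M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{DavGam89} A.~M. Davie and T.~W. Gamelin, \emph{A theorem on polynomial-star approximation}, Proc. Amer. Math. Soc. \textbf{106} (1989), 351--356.

\bibitem{Enf73} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{Feo26} F. de Feo, \emph{Universal approximation of nonlinear operators and their derivatives}, arXiv:2605.15285 (2026).

\bibitem{Les74} J. Lesmes, \emph{On the approximation of continuously differentiable functions in Hilbert spaces}, Rev. Colombiana Mat. \textbf{8} (1974), 217--223.

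\bibitem{Lla86} J.~G. Llavona, \emph{Approximation of continuously differentiable functions}, North-Holland Math. Stud. 130, North-Holland, 1986.

\bibitem{Mou71} N. Moulis, \emph{Approximation de fonctions diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier (Grenoble) \textbf{21} (1971), no.~4, 293--345.

\bibitem{MudOik} C. Mudarra and T. Oikari, \emph{Approximation in H\"older spaces}, arXiv preprint (2024).

\bibitem{Nac49} L. Nachbin, \emph{Sur les alg\`ebres denses de fonctions diff\'erentiables sur une vari\'et\'e}, C. R. Acad. Sci. Paris \textbf{228} (1949), 1549--1551.

\bibitem{Nac79} L. Nachbin, \emph{A look at approximation theory}, in: Approximation theory and functional analysis (J.~B. Prolla, ed.), North-Holland Math. Stud. 35, North-Holland, 1979, 309--331.

\bibitem{NemSem73} A.~S. Nemirovskii and S.~M. Semenov, \emph{On polynomial approximation of functions on Hilbert space}, Math. USSR-Sb. \textbf{21} (1973), 255--277.

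\bibitem{ProGue76} J.~B. Prolla and C.~S. Guerreiro, \emph{An extension of Nachbin's theorem to differentiable functions on Banach spaces with the approximation property}, Ark. Mat. \textbf{14} (1976), 251--258.

\bibitem{SchTei26} P. Schmocker and J. Teichmann, \emph{Weighted universal approximation of differentiable maps on infinite-dimensional manifolds}, arXiv:2606.09820 (2026).

\bibitem{Wan26} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases}, arXiv:2611.12181 (2026).

\end{thebibliography}

\end{document}
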